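\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{\bf 4-connected graphs without a $K_{3,t}$-minor have cycles of linear length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tutte's theorem from 1956 provides a hamiltonian cycle in each 4-connected planar graph, and in 2002 B\"ohme, Mohar and Thomassen found cycles of linear length in the 4-connected graphs on any fixed surface. We extend the second result to 4-connected graphs without a $K_{3,t}$-minor, whose genus is unbounded. We prove that the vertices of such a graph can be covered by $f(t)$ cycles, where $f$ depends only on $t$. So a graph of order $n$ in this class has a cycle of length at least $n/f(t)$. We also show that $f$ must grow at least linearly and that no bounded number of disjoint paths suffices for such a cover.
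\end{abstract}

\section*{Introduction}

Tutte \cite{Tutte} proved in 1956 that 4-connected planar graphs are hamiltonian. For 3-connected planar graphs of order $n$ the smallest possible circumference has order $n^{\log_3 2}$, by results of Moon and Moser \cite{MM} and of Chen and Yu \cite{CY}. B\"ohme, Mohar and Thomassen \cite{BMT} showed that this contrast persists on each fixed surface: 3-connectivity gives a cycle of polynomial length and 4-connectivity one of linear length.

The graphs on a fixed surface have no $K_{3,t}$-minor for some $t$, and one can ask whether this property alone is responsible for the long cycles. For 3-connected graphs this was conjectured by Thomas and, with an exponent independent of $t$, by Seymour and Thomas. The first conjecture was proven by Chen, Sheppardson, Yu and Zang \cite{CSYZ} and the second by Chen, Yu and Zang \cite{CYZ}, who obtained a cycle of length $\alpha(t)n^{\log_{1729}2}$. The corresponding problem for 4-connected graphs, which to our knowledge goes back to this line of work, asks for a cycle of length $\alpha(t)n$ with $\alpha(t)>0$. For general $t$ we know of no earlier bound beyond the polynomial bounds for 3-connected graphs. This article solves the problem.

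Our starting point is the way in which Brinkmann and Zamfirescu \cite{BZ} treat polyhedra with few 3-cuts. They restore 4-connectivity by completing a cut to a clique, which gives an {\em edge closed component}, or by placing a new vertex in a face, and they remove the auxiliary edges and vertices afterwards. We use both operations to reach graphs to which \cite{BMT} applies. In our setting the number of parts is unbounded, so we also have to join the paths found in different parts, and to show that this joining needs only a bounded number of rounds.

\bigskip

Graphs are finite and simple. We write $\mathcal G_t$ for the class of 4-connected graphs without a $K_{3,t}$-minor, where $t\ge 3$. A family of subgraphs {\em covers} a set of vertices if each vertex of the set lies in some member. The members may intersect. Within a proof, {\em bounded} means bounded by a function of the parameters named in the statement.

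Section~\ref{sec:basic} collects the definitions, the three theorems that we quote and some lemmas on paths. Section~\ref{sec:main} leads to the central result, Theorem~\ref{thm:main}, which says that each graph in $\mathcal G_t$ is covered by $f(t)$ cycles. In Section~\ref{sec:scattering} we give examples showing in which respects this theorem cannot be improved.

\section{Basic definitions and tools}\label{sec:basic}

\begin{definition}
Let $G=(V,E)$ be a graph and $U\subseteq V$.
\begin{itemize}
\item $N(U)$ is the set of vertices outside $U$ that have a neighbour in $U$. The graph formed by $U\cup N(U)$ and the edges with at least one end in $U$ is denoted by $G\langle U\rangle$. We call $U$ connected if the induced subgraph $G[U]$ is connected.
\item $\pi(U)$ is the smallest number of paths of $G$ that cover $U$.
\item An {\em ear} of a subgraph $R$ is a path with two distinct ends in $R$ and no other vertex and no edge in $R$. A {\em bridge} of $R$ is an ear of length one, or a component of $G-V(R)$ with all incident edges.
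\item A {\em linear decomposition} is a sequence of vertex sets $B_1,\dots,B_n$, the {\em bags}, such that each edge has both ends in some bag and the bags containing a given vertex form a non-empty interval. Its {\em adhesion} is the largest size of a set $B_i\cap B_{i+1}$.
\item A {\em separation} is a pair $(X,Y)$ with $X\cup Y=V$ and no edge between $X-Y$ and $Y-X$. Its {\em separator} is $X\cap Y$ and its {\em order} is $|X\cap Y|$. We write $(X,Y)\le (X',Y')$ if $X\subseteq X'$ and $Y\supseteq Y'$. The vertices of $Y\cap X'$ then lie {\em between} the two separations, and {\em strictly} between them if they are in neither separator.
\end{itemize}
\end{definition}

We will use Menger's theorem in the following form. If $\sigma\le\sigma'$, then the largest number of disjoint paths joining their separators equals the smallest order of a separation $\tau$ with $\sigma\le\tau\le\sigma'$.

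\begin{rem}\label{rem:basic}
Let $G=(V,E)\in\mathcal G_t$ and $U\subseteq V$.
\begin{description}
\item[(i)] If $U\ne\emptyset$ and $|V-U|\ge4$, then $|N(U)|\ge4$.
\item[(ii)] $G[U]$ has at most $t|N(U)|^3+1$ components.
\item[(iii)] $U$ is covered by at most $(|N(U)|+1)\pi(U)$ paths of $G[U]$.
\end{description}
\end{rem}

\begin{proof}
Part (i) follows from 4-connectivity. If $G[U]$ is disconnected, then each component has at least four neighbours, and no three vertices are all adjacent to the same $t$ components. This gives (ii). For (iii), delete $N(U)$ from the paths of a cover.
\end{proof}

The extension of Tutte's theorem that we need is the following.

\begin{theorem}[B\"ohme, Mohar and Thomassen \cite{BMT}]\label{thm:BMT}
There is a function $b$ such that each 4-connected graph of Euler genus at most $g$ is covered by at most $b(g)$ paths.
\end{theorem}

Our first application uses an edge closed component.

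\begin{lemma}\label{lem:planar}
Let $G=(V,E)$ be 4-connected and let $U\subseteq V$ satisfy $|V-U|\ge4$ and $|N(U)|\le k$. If $G\langle U\rangle$ is planar, then $\pi(U)$ is bounded in terms of $k$.
\end{lemma}

\begin{proof}
Assume $U\neq\emptyset$ and complete $N(U)$ to a clique in $G\langle U\rangle$. The result has Euler genus at most $k^2$. It is 4-connected, as every non-empty subset of $U$ has at least four neighbours. Apply Theorem~\ref{thm:BMT} and delete $N(U)$ from the paths.
\end{proof}

Planarity will be recognized by the two paths theorem. Given a cyclically ordered set $\Omega$ of vertices, a {\em cross} is a pair of disjoint paths with no inner vertex in $\Omega$ whose four ends lie in $\Omega$ and alternate.

\begin{theorem}[see Robertson and Seymour \cite{RS}]\label{thm:cross}
Let $\Omega$ be a cyclically ordered set of vertices of a graph $H$ such that every non-empty subset of $V(H)-\Omega$ has at least four neighbours. If there is no cross, then $H$ can be drawn without crossings in a disc, with $\Omega$ on the boundary in the given order.
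\end{theorem}

As $K_{3,t}$ becomes planar when a suitable vertex is deleted, the structure theorem for apex-minor-free graphs applies to $\mathcal G_t$. In a tree-decomposition, the {\em adhesion sets} of a bag are its intersections with the neighbouring bags. Its {\em torso} arises from the subgraph induced by the bag by completing these sets to cliques.

\begin{theorem}[Dvo\v r\'ak and Thomas \cite{DT}, see also \cite{DEMW}]\label{thm:DT}
For each $t$ there is a $c$ such that every graph without a $K_{3,t}$-minor has a tree-decomposition in which each torso $H$ has a set $A$ of at most $c$ vertices with $H-A=G_0\cup G_1\cup\dots\cup G_p$, where $p\le c$ and the following holds.
\begin{itemize}
\item $G_0$ is drawn in a closed surface of Euler genus at most $c$, and the {\em vortices} $G_1,\dots,G_p$ are pairwise disjoint.
\item There are disjoint closed discs $\Delta_1,\dots,\Delta_p$ such that $\Delta_j$ meets $G_0$ exactly in the vertices of $G_0\cap G_j$, which lie on its boundary. If $\omega_1,\dots,\omega_m$ are these vertices in their order around $\Delta_j$, then $G_j$ has a linear decomposition $Y_1,\dots,Y_m$ with $\omega_i\in Y_i$ and $|Y_i|\le c$.
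\item In $H$, the neighbours of vertices of $A$ lie in $A$ or in vortices.
\item For each adhesion set $Y$ of this bag, $Y-A$ lies in one bag of a vortex or is a clique of $G_0$ with at most three vertices.
\end{itemize}
\end{theorem}

Two simple ways of joining ears will be used repeatedly. Disjoint ears of a path whose ends span disjoint subpaths can all be inserted into that path. Disjoint ears between two disjoint paths, with their ends in the same order on both, lie on one {\em zigzag} path that uses the two paths alternately.

Part (ii) of the next lemma is a covering version of a theorem of Bondy and Locke \cite{BL}, with a weaker constant.

\begin{lemma}\label{lem:zigzag}
Let $H$ be a graph.
\begin{description}
\item[(i)] Let $F\subseteq H$ be a union of disjoint paths. If there are $\lambda$ disjoint paths from a set $X$ to a set $Y$, then they can be chosen so that they and all ears of their union that lie in $F$ are covered by $\lambda^2$ paths of $H$.
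\item[(ii)] If the ends of a path $P$ are joined by three internally disjoint paths, then $P$ is covered by eight cycles of $H$.
\end{description}
\end{lemma}

\begin{proof}
{\bf (i)} Choose the paths $R_1,\dots,R_\lambda$ with as few edges outside $F$ as possible. No ear in $F$ has both ends on the same $R_i$, since the subpath that it spans has an edge outside $F$ and could be replaced by the ear.

Suppose that two ears in $F$ join $R_i$ to $R_j$ and have four distinct ends, in opposite orders on the two paths. With the two subpaths between their ends they form a cycle, so one of these subpaths has an edge outside $F$. Replacing the subpaths by the ears contradicts our choice.

So the ears between $R_i$ and $R_j$ can be listed in a way that their ends move weakly forward on both paths. Each vertex is an end of at most two of them. Hence those in odd positions are disjoint and lie on one zigzag, and so do those in even positions. In total we need $\lambda+2\binom\lambda2=\lambda^2$ paths.

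{\bf (ii)} Choose the three paths with as few edges outside $P$ as possible. As above, each ear in $P$ joins inner vertices of two different paths, and six zigzags between the ends of $P$ cover these ears. Each zigzag forms a cycle with the path that it does not use. Two more cycles cover the three paths.
\end{proof}

\begin{lemma}\label{lem:ears}
Let $K$ be a connected set in a graph $G$ such that every non-empty subset of $K$ has at least four neighbours, and let $a\in N(K)$. Then each path $P$ of $G[K]$ is covered by at most $48$ paths that have their inner vertices in $K$ and two distinct ends in $N(K)-\{a\}$.
\end{lemma}

\begin{proof}
By Menger's theorem, each end of $P$ is joined through $K$ to three vertices of $N(K)-\{a\}$ by paths sharing only that end. This settles the case that $P$ is a single vertex. Otherwise let $Y$ be the set of the at most six vertices reached, and complete $Y$ to a clique in $G[K\cup Y]$. In this graph the ends of $P$ cannot be separated by deleting two other vertices, or one other vertex and one edge. So they are joined by three internally disjoint paths, and Lemma~\ref{lem:zigzag} gives eight cycles covering $P$.

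A cycle with at least two vertices in $Y$ is cut by them into at most six paths. Any other cycle is a cycle of $G$ and is joined through $K$ to $N(K)-\{a\}$ by two disjoint paths. If it has a vertex in $Y$, we take this vertex as one of the two paths. Combining these paths with the two halves of the cycle gives two paths as required.
\end{proof}

\section{The main results about paths and cycles in 4-connected graphs without a $K_{3,t}$-minor}\label{sec:main}

Three lemmas prepare the main theorem. The first joins paths that lie in the bags of a linear decomposition. The second reduces the problem to sets with few neighbours. The third limits how deeply non-planar sets with few neighbours can be nested.

A union $Q$ of disjoint paths is {\em monotone} in a linear decomposition $B_1,\dots,B_n$ if its vertices can be listed as $q_1,q_2,\dots$, traversing one path after the other, so that $q_j\in B_{i_j}$ for some indices $i_1\le i_2\le\cdots$. We allow $Q$ to be empty.

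\begin{lemma}\label{lem:chain}
Let $G\in\mathcal G_t$, let $W\subseteq V(G)$, and let $B_1,\dots,B_n$ be a linear decomposition of $G[W]$ with adhesion at most $d$. Let $Q\subseteq G[W]$ be a monotone union of at most $d$ disjoint paths, and assume that at most $d$ vertices of $W-V(Q)$ have a neighbour outside $W$. For each $i$ let $\mathcal P_i$ be a set of at most $d$ paths in $G[B_i]-V(Q)$.

Then all paths in $\mathcal P_1\cup\dots\cup\mathcal P_n$ together are covered by a number of paths of $G$ that is bounded in terms of $t$ and $d$.
\end{lemma}

\begin{proof}
We may assume $|W|\ge4$. Let $S_0=S_n$ consist of four arbitrary vertices of $W$ and the vertices of $W-V(Q)$ with a neighbour outside $W$. Add this set to all bags, put $S_i=B_i\cap B_{i+1}$ for $0<i<n$, and increase $d$ so that $|S_i|\le d$ for all $i$.

For an interval $I=[i,j]$ let $H_I=G[B_i\cup\dots\cup B_j]$. Call $S_{i-1}$ and $S_j$ the {\em borders} of $I$, and let $\lambda(I)$ be the largest number of disjoint paths between them in $H_I-V(Q)$. For $J\subseteq I$ we have $\lambda(I)\le\lambda(J)\le d$. A family of ears of $Q$ is {\em sparse} if each bag meets only a bounded number of its members. We prove the following by downward induction on $\lambda(I)$. As there are at most $d+1$ values, the bounds may grow in each step.

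\medskip\noindent
$(*)$ {\em The paths in $\bigcup_{i\in I}\mathcal P_i$ are covered by a sparse family of ears of $Q$ in $H_I$ together with a bounded number of paths in $H_I-V(Q)$.}

\medskip
We call the latter paths {\em loose}. Let $\lambda=\lambda(I)$. Working from left to right, divide $I$ into {\em blocks} $J_1,J_2,\dots$, each as short as possible with $\lambda(J_j)=\lambda$, except that the last block may have a larger value. Each block consists of a possibly empty interval with a larger value and at most one further index. So $(*)$ holds for each block. In each block, turn the boundedly many ears that meet its first or last bag into loose paths by deleting their ends. The remaining ears meet only bags of their own block, so together they form a sparse family. It remains to cover the loose paths of all blocks.

Let $E_j=V(H_{J_j})$. For each block with value $\lambda$, Menger's theorem gives a separation $\tau_j$ of $H_I-V(Q)$ of order $\lambda$ between the two separations defined by the borders of $J_j$. Let $C_j$ be its separator, and let the {\em region} $Z_j$ be the set of vertices strictly between $\tau_j$ and $\tau_{j+1}$. A vertex of $Z_j$ lies in no set $E_i$ other than $E_j$ and $E_{j+1}$, and in no border of $I$. Hence
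\[
N(Z_j)\subseteq (C_j\cup C_{j+1}\cup V(Q))\cap(E_j\cup E_{j+1}).
\]
In any system of $\lambda$ disjoint paths between the borders of $I$ in $H_I-V(Q)$, each path meets each $C_j$ exactly once and passes these sets in order. In particular $\lambda$ paths cover $\bigcup_jC_j$.

Delete $\bigcup_j C_j$ from the loose paths of the blocks. Each loses at most $3d$ vertices. Boundedly many of the resulting paths lie in each region, and boundedly many lie before the first or after the last separation. We keep the latter as loose paths. The others can be distributed over boundedly many graphs $F$, each consisting of at most one path from each region. It suffices to treat one such $F$.

Choose $\lambda$ disjoint paths between the borders of $I$ by applying Lemma~\ref{lem:zigzag}(i) in $H_I-V(Q)$, and call them {\em rails}. After taking $\lambda^2$ loose paths, we still have to cover at most two subpaths of $F$ in each region, and these avoid the rails. Each lies in a component $K$ of the graph obtained from $G$ by deleting $Q$ and the rails, and $K$ lies in one region. Let $a(K)$ be a vertex of $N(K)$ that belongs to as many sets $E_j$ as possible. By Lemma~\ref{lem:ears} we can cover the subpath by at most $48$ {\em new ears} through $K$, with ends on $Q$ or on rails, that avoid $a(K)$.

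We claim that each vertex $b$ is an end of only boundedly many new ears. If $b$ lies in just one set $E_i$, it has neighbours in at most two regions. So let $b$ lie exactly in $E_i,\dots,E_j$ with $i<j$, and let $K$ contain the interior of a new ear ending at $b$. Then $a(K)\ne b$ lies in at least $j-i+1$ consecutive sets $E_l$, one of which has $i-1\le l\le j+1$. Hence $a(K)\in E_l\cap E_{l+1}$ for some $l\in\{i-2,i-1,i,j,j+1\}$, which leaves at most $5d$ possibilities for $a(K)$. Fix such a vertex $a$. After deleting $a$ and $b$, the rails and $Q$ form at most $2d+2$ paths, and every component $K$ has a neighbour on one of them. As $G$ has no $K_{3,t}$-minor, fewer than $t(2d+2)$ of the components are adjacent to both $a$ and $b$. This proves the claim.

So the new ears can be split into boundedly many classes, each consisting of disjoint ears from different regions. We may also assume that within a class all ears have their ends on the same rail, on the same two rails, on $Q$, or on $Q$ and the same rail. In the first two cases the ears occur along the rails in the order of their regions, so one loose path contains them all. In the third case we keep them. In the fourth case we join consecutive pairs along the rail to obtain disjoint ears of $Q$. If one ear is left over, its interior becomes a loose path.

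The ears of $Q$ obtained from one class form a sparse family. At most $2d$ of them meet $S_{i-1}\cup S_i$. Any other one that meets $B_i$ lies inside $B_i$, and so contains a new ear from one of the at most two regions meeting $B_i$. This proves $(*)$.

Now take $I=[1,n]$. The bags meeting an ear form an interval. Since $Q$ is monotone and the family is sparse, only boundedly many ears join different paths of $Q$. The other ears can be split into boundedly many classes in which these intervals are disjoint. The ears of one class span disjoint subpaths of $Q$ and can all be inserted into $Q$.
\end{proof}

In the next proof we destroy 3-cuts by placing new vertices in faces, as in \cite{BZ}.

\begin{lemma}\label{lem:reduce}
For each $t$ there is a $k=k(t)\ge6$ with the following property. Let $G\in\mathcal G_t$ and $U\subseteq V(G)$ with $|N(U)|=h>k$. If $\pi(U')\le M$ for all $U'\subseteq U$ with $|N(U')|<h$, then $\pi(U)$ is bounded in terms of $t$, $h$ and $M$.
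\end{lemma}

\begin{proof}
Let $X=N(U)$. Call a set $Y$ {\em cheap} if $|Y\cap X|\le h/2$ and $|N(Y)|\le\theta$. Here $\theta\ge3$ is chosen larger than all bounds on neighbourhoods obtained in Steps 1 to 4, where all bounds depend only on $t$. Put $k=2\theta$. For cheap $Y$ the set $N(Y\cap U)\subseteq N(Y)\cup(Y\cap X)$ has fewer than $h$ elements, so $Y\cap U$ is covered by $hM$ paths of $G[Y]$.

\medskip\noindent
{\bf Step 1: a graph on a surface.}
The tree-decomposition from Theorem~\ref{thm:DT} has a bag $V_0$ such that each component of $G-V_0$ contains at most $h/2$ vertices of $X$. Call these components {\em children}. The neighbourhood of a child lies in an adhesion set, so children are cheap. As $h>6$, each child has at least four neighbours.

We use the notation of Theorem~\ref{thm:DT} for the torso of $V_0$. By adding handles we can merge the discs and concatenate the vortices. So we assume that the surface $\Sigma$ has bounded Euler genus $g$ and that there is just one, possibly empty, vortex, with disc $\Delta$, boundary vertices $\Omega=\{\omega_1,\dots,\omega_m\}$ and bags $Y_1,\dots,Y_m$. If $G_0$ is empty, then $G$ consists of $A$ and boundedly many children, and we are done.

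Let $S=V(G_0)-\Omega$. An adhesion set meeting $S$ avoids $A$ and has at most three vertices. So no child is adjacent to $S$, and all edges of $G$ with an end in $S$ belong to $G_0$. If a non-empty set $Y\subseteq S$ has at most three neighbours, then $V(G)=Y\cup N(Y)$. In this case $G$ has Euler genus at most $g+6$ and Theorem~\ref{thm:BMT} applies. So we may assume:
\begin{equation}\label{eq:four}
\text{every non-empty subset of $S$ has at least four neighbours in $G$.}
\end{equation}

Define a graph $T$ on $V(G_0)$ as follows. Take the edges of $G_0$ that are edges of $G$. For each child $K$ for which $N(K)-A$ lies in no bag $Y_i$, add the missing edges of the clique $N(K)-A$ of $G_0$, and call them {\em virtual} edges {\em supplied} by $K$. By (\ref{eq:four}) each component now meets $\Omega$. While the graph is disconnected, add an edge $\omega_i\omega_{i+1}$ between two components. These {\em dummy} edges are cut edges of the resulting connected graph $T$, which is drawn in $\Sigma$ outside the interior of $\Delta$.

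The {\em trace} of a vertex $v\in S$ is $\{v\}$, and the trace of a vertex $v$ of the vortex is $\{\omega_i: v\in Y_i\}$. The {\em shadow} of a set $L\subseteq V(T)$ consists of the vertices of $V_0-A$ whose trace is contained in $L$ and of all children adjacent to such vertices. Any two neighbours of a child outside $A$ have intersecting traces or are adjacent in $T$. Therefore two disjoint sets with no edge of $T$ between them have disjoint shadows. Call $L$ {\em light} if its shadow contains at most $h/2$ vertices of $X$.

\medskip\noindent
{\bf Step 2: a 3-connected core.}
Let $A'$ and $C\neq\emptyset$ be disjoint subsets of $V(T)$. Call the components of $T-(A'\cup C)$ {\em lobes}. Let $C^*$ be obtained from $T[C]$ by joining any two vertices that are adjacent in $T$ to a common lobe. A vertex of $C$ is {\em marked} if it lies in $\Omega$ or has a $T$-neighbour outside $C$. The pair $(A',C)$ is {\em admissible} if
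\begin{itemize}
\item each lobe is light and has at most two $T$-neighbours in $C$, and
\item $C^*$ has a drawing in a closed surface of Euler genus $g'$ with $p'$ {\em special} faces whose boundaries contain all marked vertices, where $|A'|+2(g'+p')\le2(g+1)$.
\end{itemize}
The pair $(\emptyset,V(T))$ is admissible. Choose an admissible pair with $|C|$ minimum. If $|C|\le3$, we move $C$ into $A'$ and go to Step 4 with $C=\emptyset$. So assume $|C|\ge4$.

Suppose that $C^*-Y$ is disconnected for some $Y$ with $|Y|\le2$. Different components of $C^*-Y$ lie in different components of $T-(A'\cup Y)$, and these have disjoint shadows. So some component $K$ of $C^*-Y$ lies in a light one, which becomes a lobe if we replace $C$ by $C-K$. In the drawing we delete $K$, except that we keep a path through $K$ if it is needed as a new edge between the two vertices of $Y$. The only newly marked vertices are neighbours of $K$ in $Y$. By (\ref{eq:four}), $K$ contains a marked vertex. As $K$ is connected, a special face at this vertex becomes part of a face incident with all neighbours of $K$ in $Y$. So $(A',C-K)$ is admissible, a contradiction. Hence $C^*$ is 3-connected.

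Replacing faces by discs does not increase $g'+p'$, so we assume that all faces are discs. We claim that
\begin{equation}\label{eq:cycles}
\begin{array}{c}
\text{the special faces are bounded by disjoint induced cycles of $C^*$,}\\
\text{and no edge joins two of these cycles.}
\end{array}
\end{equation}
If two special faces share a vertex or are joined by an edge, move this vertex or the two ends of this edge into $A'$. The faces around the moved vertices merge into one special face, so $p'$ decreases.

If the boundary of a special face repeats a vertex, or is a cycle with a chord, then there is a simple closed curve through this face that meets $C^*$ only in that vertex or chord. If the curve separated the surface, both sides would contain vertices, contrary to 3-connectivity. Move the vertices on the curve into $A'$, cut along the curve and cap the new boundaries with discs. Either $g'$ drops by one and $p'$ does not grow, or $g'$ drops by two and $p'$ grows by at most one.

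In each case we get an admissible pair with a smaller set $C$. This proves (\ref{eq:cycles}). We call these cycles {\em special}.

\medskip\noindent
{\bf Step 3: covering the core.}
Number the vertices of each special cycle consecutively. Call the edge from its last to its first vertex {\em exceptional}, and if the cycle is a triangle call all its edges exceptional. An edge of $C^*$ that is on no special cycle has an unmarked end by (\ref{eq:cycles}), so it is an edge of $G$. For each non-exceptional edge $e=uv$ of a special cycle we define a path $R_e$ from $u$ to $v$ in $G$.

If some lobe is adjacent to both $u$ and $v$, choose one, $L_e$, and a path of $T$ from $u$ to $v$ through it. Otherwise take the edge $uv$ of $T$. As $e$ lies on a cycle of $C^*$, what we have taken lies on a cycle of $T$, so it contains no dummy edge. Replace each virtual edge by a path through a child supplying it, and shorten the resulting walk to a path $R_e$.

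If $L_e$ exists, then for each child $K$ that we use, $N(K)-A$ is a clique of $T$ meeting $L_e$. Otherwise $N(K)\subseteq A\cup A'\cup\{u,v\}$, because a further neighbour would lie in a lobe adjacent to $u$ and $v$ or would complete a special triangle. So no child is used for two edges $e$. The paths $R_e$ are therefore internally disjoint, and they have no inner vertex in $C$.

Now place a new vertex in each special face, join it to all vertices of that face, and make the new vertices pairwise adjacent. The resulting graph has bounded Euler genus. It is also 4-connected. A set of at most three vertices that contains a new vertex cannot disconnect it, as $C^*$ is 3-connected. A cut of at most three vertices of $C$ would cut off a set of unmarked vertices, contrary to (\ref{eq:four}).

Apply Theorem~\ref{thm:BMT}, delete the new vertices and the exceptional edges from the paths, and replace the other edges $e$ of special cycles by $R_e$. This shows that $\pi(C)$ is bounded.

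\medskip\noindent
{\bf Step 4: a linear decomposition of the rest.}
Let $W$ consist of $V(G)-C$ and the vertices of the special cycles. Only vertices of special cycles can have neighbours in $V(G)-W$.

List the vertices of $A'$ and then those of the special cycles, one cycle after the other. Call these vertices {\em roots}. Attach each lobe by one edge of $T$ to its first neighbour in $C$ or, if it has none, to a neighbour in $A'$. Insert the lobes attached to a root directly after that root, in the order in which the chosen edges occur around it in $\Sigma$. We call the roots and lobes in this list {\em parts}. They partition $W\cap V(T)$, which contains $\Omega$.

Create one bag for each part, and fill the bags by the following rules.
\begin{description}
\item[(a)] Each vertex of $(W\cap V_0)-A$ goes into the bags of all parts that meet its trace.
\item[(b)] Each vertex of a special cycle also goes into the bags of all parts outside $A'$ that contain one of its $T$-neighbours.
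\item[(c)] $A\cup A'$ goes into all bags, and each vertex goes into all bags between two bags containing it.
\end{description}
This is a linear decomposition of $G[W\cap V_0]$ and also of $T[W\cap V(T)]$, and each $Y_i$ lies in a bag. So the neighbourhood of each child lies in a bag, and we add the child to one such bag. A child used for $R_e$ is put into the bag of $L_e$ or, if $L_e$ does not exist, into the bag of the later end of $e$. Denote this bag by $B(e)$. It contains all inner vertices of $R_e$, and different edges $e$ have different bags $B(e)$. We now have a linear decomposition of $G[W]$.

To bound its adhesion, consider a gap between two consecutive parts, and let $r$ be the last root before the gap. By (\ref{eq:cycles}), rule (b) carries a vertex across the gap only if it is $r$, the successor of $r$, or the first or last vertex of the cycle through $r$. Any other vertex outside $A\cup A'$ that occurs on both sides has a trace meeting both sides. It then lies in a set $Y_i$ for which $\omega_i$ and $\omega_{i+1}$ are on different sides. So it suffices to bound the number of these indices $i$.

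Split $r$ into two vertices, one keeping the chosen edges to its lobes before the gap and one keeping those to its lobes after the gap, and delete the other edges at $r$. By the order of the lobes this can be done in $\Sigma$. Now all parts other than $r$ lie in at most $|A'|+p'+4$ disjoint connected subgraphs, none containing parts from both sides. Suppose that for $j$ indices $i$ one of $\omega_i,\omega_{i+1}$ lies in a given subgraph and the other in a second given subgraph. For each such $i$ place a vertex in $\Delta$ and join it to $\omega_i$, to $\omega_{i+1}$ and to one common vertex at the centre of $\Delta$. This gives a $K_{3,j}$-minor in $\Sigma$, so $j\le2g+2$ by Euler's formula. Hence the adhesion is bounded.

Call a vertex {\em private} if it lies in only one bag and not in $A\cup A'\cup C$. The private vertices in the bag of a lobe $L$ have boundedly many other neighbours, so by Remark~\ref{rem:basic} they induce boundedly many components. Each of these is a child or lies in the shadow of $L$, so it is cheap. The bag of a root contains boundedly many vertices of $V_0$, and hence boundedly many children. So each bag consists of boundedly many single vertices and boundedly many cheap sets of private vertices.

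\medskip\noindent
{\bf Step 5: covering the rest.}
From now on the bounds also depend on $h$ and $M$. In each bag, the vertices of $U$ are covered by boundedly many paths, each of which is a single vertex or consists of private vertices. It therefore suffices to cover a selection of one such path $P_B$ from each bag $B$.

Whenever $P_{B(e)}$ consists of private vertices and meets $R_e$, replace the part of $R_e$ between the first and the last common vertex by the corresponding part of $P_{B(e)}$. The paths $R_e$ remain internally disjoint. With the vertices of the special cycles they form a monotone union $Q$ of at most $3p'$ disjoint paths, and each $P_B-V(Q)$ has at most two components. Lemma~\ref{lem:chain} covers all these components by boundedly many paths. Together with $Q$ and the paths from Step 3, this bounds $\pi(U)$.
\end{proof}

The third lemma uses methods known from the study of long linear decompositions in \cite{BMM} and \cite{KNTW}. The rerouting that makes each bridge attach to two paths goes back to Tutte, and our forks are a variant of the tripods in \cite{RS}.

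\begin{lemma}\label{lem:nested}
Let $G=(V,E)\in\mathcal G_t$ and let $W_1\supseteq\dots\supseteq W_{r+1}$ be non-empty sets with $|V-W_1|\ge4$ and $|N(W_j)|\le k$ for all $j$. Assume that for each $j\le r$ there is a connected set $D_j\subseteq W_j-W_{j+1}$ such that $N(W_j)\subseteq N(D_j)$ and $G\langle D_j\rangle$ is not planar. Then $r$ is bounded in terms of $t$ and $k$.
\end{lemma}

\begin{proof}
Suppose that $r$ is very large. Put $S_j=N(W_j)$ and $\sigma_j=(V-W_j,W_j\cup S_j)$, so that $\sigma_1\le\sigma_2\le\cdots$. The hypotheses are inherited by subsequences. By the sunflower lemma and Ramsey's theorem we may therefore assume that any two of the sets $S_j$ have the same intersection $S$ and are joined by the same largest number $\lambda$ of disjoint paths. We have $4\le\lambda\le k$.

A vertex of $D_j$ with a neighbour in $W_{j+2}$ would lie in $S_{j+1}\cap S_{j+2}=S\subseteq S_j$, which is impossible. So $D_j$ lies strictly between $\sigma_j$ and $\sigma_{j+2}$. Choose separations $\tau_i$ of order $\lambda$ with $\sigma_{3i}\le\tau_i\le\sigma_{3i+1}$. Any two of their separators $C_i$ intersect exactly in $S$.

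The $i$-th {\em segment} is the subgraph induced by the vertices between $\tau_i$ and $\tau_{i+1}$, without the edges that have both ends in $S$. It contains $G\langle D_{3i+1}\rangle$. It also has a {\em linkage}, that is, a system of $\lambda$ disjoint paths from $C_i$ to $C_{i+1}$. Each path of a linkage meets $S_{3i+1}\subseteq N(D_{3i+1})$. Any choice of linkages in consecutive segments combines to $\lambda$ disjoint paths, which we call {\em rails}. The vertices of $S$ form {\em trivial} rails.

A {\em window} is a union of three consecutive segments. For a given choice of rails in a window, a {\em claw} is a connected set in the window that avoids $S$ and is disjoint from and adjacent to three of the rails. Take $t\binom\lambda3$ windows that are disjoint outside $S$. If each had a claw for some choice of rails, we could make all these choices at once, and $t$ claws would belong to the same three rails. This would be a $K_{3,t}$-minor. So there is a window, with segments $H_1,H_2,H_3$, that has no claw for any choice of rails. We will show that $H_2$ is planar, which is a contradiction.

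\medskip\noindent
{\bf The rails have a cyclic order.}
Given a choice of rails, let $\Lambda_i$ be the graph on the rails in which two rails, not both trivial, are adjacent if $H_i$ has a path between them with no inner vertex on a rail. The set $D_j$ belonging to $H_i$ meets some rail, as otherwise it would be a claw. It follows that $\Lambda_i$ is connected and that the non-trivial rails induce a connected subgraph of $\Lambda_i$.

In $\Lambda=\Lambda_1\cup\Lambda_2\cup\Lambda_3$, a non-trivial rail with three neighbours would give a claw. So non-trivial rails have degree at most two. As they induce a connected subgraph, at most two edges lead to trivial rails. Hence $\Lambda$ is a path or a cycle.

Fix linkages in $H_1$ and $H_3$ and name the rails after their parts in $H_1$. Let $\Gamma$ be the unique cycle through all $\lambda$ rails that contains $\Lambda_1$. Then $\Lambda\subseteq\Gamma$ for every linkage of $H_2$. Consequently no linkage of $H_2$ arises from another one by a {\em swap}, that is, by exchanging the final vertices of two rails that are consecutive on $\Gamma$ and keeping all other ends. Indeed, $\Lambda_3$ determines $\Gamma$ as well, so the transposition of these two rails would be an automorphism of $\Gamma$. This is impossible for $\lambda\ge4$.

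\medskip\noindent
{\bf Each bridge joins two consecutive rails.}
From now on we work in $H_2$. Choose its linkage so that as many vertices as possible lie off the rails in bridges attached to at least two rails. Suppose that some bridges are attached to only one rail $P$. For each of them take the open interval of $P$ between its extreme attachments, and let $(p,q)$ be a component of the union of these intervals. As $\{p,q\}$ is not a cut of $G$, some vertex $x$ of $(p,q)$ belongs to a bridge that is also attached to another rail. Rerouting $P$ through a bridge whose open interval contains $x$ improves our choice.

So each bridge is attached to at least two rails. As there is no claw, it is attached to exactly two. These are not both trivial, since a bridge that is not an edge has at least four attachments. Hence they are consecutive on $\Gamma$.

Draw the rails as parallel lines on a cylinder, in the order given by $\Gamma$. For consecutive rails $P,P'$, order their vertices cyclically, forward along $P$ and backward along $P'$. By Theorem~\ref{thm:cross} it suffices to show that the bridges between $P$ and $P'$ contain no cross.

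\medskip\noindent
{\bf There is no fork.}
Let $p$ precede $q$ on $P$. Let $L_p$ be the part of $P$ up to $p$ and $L_q$ the part from $q$ on. Consider two disjoint connected sets $A_1,A_2$ in $H_2$ that avoid $L_p$, $L_q$ and all rails other than $P$, and that are both adjacent to $p$ and to $q$. Then
\begin{equation}\label{eq:swap}
\text{there are no distinct $s_1,s_2\in V(P')$ with $s_1\in N(A_1)$ and $s_2\in N(A_2)$.}
\end{equation}
For if, say, $s_1$ precedes $s_2$, then a path from $s_1$ to $q$ through $A_1$ and a path from $p$ to $s_2$ through $A_2$ give a swap.

We speak of a {\em fork} if in addition there is a possibly trivial path $L_m$ in $H_2$ from a vertex $m$ adjacent to both $A_1$ and $A_2$ to a vertex $s$ of $P'$, such that $L_m-s$ avoids $A_1$, $A_2$, $L_p$, $L_q$ and all rails other than $P$. Suppose that a fork exists, and choose one in which the three {\em legs} $L_p,L_q,L_m$ have minimum total length.

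As $G-\{p,q,m\}$ is connected, it contains a shortest path from $A_1\cup A_2$ to a vertex $z$ on a leg or on a rail other than $P$. This path stays in $H_2$. We may assume that it starts in $A_1$, and we add its inner vertices to $A_1$. There are three cases.
\begin{itemize}
\item If $z$ lies on a leg, we shorten this leg to $z$ and add the discarded vertices to $A_2$. This contradicts the choice of the fork.
\item If $z$ lies on $P'-s$, then $A_1$ and $A_2\cup V(L_m-s)$ contradict (\ref{eq:swap}).
\item If $z$ lies on a third rail, we reroute $P$ from $p$ to $q$ through $A_2$. Then $A_1\cup V(L_m-s)$ is a claw.
\end{itemize}
So there is no fork, and the same holds with $P$ and $P'$ interchanged.

\medskip\noindent
{\bf There is no cross.}
Suppose that $J,J'$ form a cross. If both join $P$ to $P'$, we get a swap. So we may assume that $J$ has ends $p,q$ on $P$ and that $J'$ has an end $x$ strictly between them. The bridge containing $J$ is also attached to $P'$, so $J$ has an inner vertex.

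If the other end of $J'$ lies on $P$ too, then the roles of $J$ and $J'$ are symmetric. In this case take a shortest path, with no inner vertex on a rail, from an inner vertex of $J$ or $J'$ to $P'$. We may assume that it starts on $J'$, and we use it to redirect $J'$. So in all cases we may assume that $J'$ runs from $x$ to a vertex $s$ of $P'$.

Follow a path inside the bridge of $J$ from the interior of $J$ towards $P'$, up to its first vertex $m$ on $J'\cup P'$. Let $A_1$ consist of the inner vertices of $J$ and the vertices of this path other than $m$. If $m\notin V(J')$, let $A_2$ consist of $J'-s$ and the vertices of $P$ strictly between $p$ and $q$. This contradicts (\ref{eq:swap}). If $m\in V(J')$, we put only the part of $J'$ before $m$ into $A_2$ and use the rest as $L_m$. This gives a fork.

So there is no cross and $H_2$ is planar.
\end{proof}

We can now combine the three lemmas.

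\begin{theorem}\label{thm:main}
For each $t$ there is a number $f(t)$ such that the vertices of every 4-connected graph without a $K_{3,t}$-minor can be covered by at most $f(t)$ cycles.
\end{theorem}

\begin{proof}
Let $G=(V,E)\in\mathcal G_t$ and let $k=k(t)$ be as in Lemma~\ref{lem:reduce}. Let $V'$ be obtained from $V$ by removing four vertices. A {\em piece} is a connected subset of $V'$ with at most $k$ neighbours. A piece $U$ is a {\em $0$-piece} if $G\langle U\rangle$ is not planar. For $r\ge1$ it is an {\em $r$-piece} if it contains a connected set $D$ and $k+1$ disjoint $(r-1)$-pieces, each disjoint from and adjacent to $D$. Note that $G\langle U\rangle$ is not planar for any $r$-piece $U$.

We first show that there is no $r_0$-piece for some $r_0$ depending only on $t$. Let $U$ be an $r$-piece with $r\ge1$, and let $D,U_1,\dots,U_{k+1}$ be as in the definition. Let $D^i$ be the component of $G[U-U_i]$ containing $D$. It contains all $U_j$ with $j\ne i$, so $G\langle D^i\rangle$ is not planar. Each vertex of $U$ lies in all but at most one of the sets $D^i$, as can be seen by following a shortest path in $G[U]$ from that vertex to $D\cup U_1\cup\dots\cup U_{k+1}$. Since $|N(U)|\le k$, there is an $i$ with $N(U)\subseteq N(D^i)$. We put $W_1=U$, $D_1=D^i$ and $W_2=U_i$, and continue in the same way inside $U_i$. This gives sets as in Lemma~\ref{lem:nested}, so $r$ is bounded.

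Next we prove the following statement by induction on $r$ and, for fixed $r$, on $h$.

\medskip\noindent
{\em If $U\subseteq V'$ contains no $r$-piece and $|N(U)|\le h$, then $\pi(U)$ is bounded in terms of $t$, $r$ and $h$.}

\medskip
For $h>k$ this follows from Lemma~\ref{lem:reduce} and the induction on $h$. So let $h\le k$. By Remark~\ref{rem:basic}(ii) we may assume that $U$ is a piece. For $r=0$ we apply Lemma~\ref{lem:planar}.

Let $r\ge1$. Choose a maximal family of disjoint and pairwise non-adjacent sets $U_1,\dots,U_m\subseteq U$, each an inclusion-minimal $(r-1)$-piece. If $m=0$, we are done by induction. Removing a vertex from $U_i$ leaves a set with at most $k+1$ neighbours that contains no $(r-1)$-piece, so $\pi(U_i)$ is bounded.

Let $K$ be a component of $G[U-\bigcup_iU_i]$. As $U$ is not an $r$-piece, $K$ is adjacent to at most $k$ of the sets $U_i$. So $K'=K-\bigcup_iN(U_i)$ misses at most $k^2$ vertices of $K$ and has at most $k^2+k$ neighbours. By the maximality of the family, $K'$ contains no $(r-1)$-piece. So $\pi(K')$ is bounded too.

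The sets $U_i$ and the components $K$ form a connected bipartite graph, in which two sets are adjacent if $G$ has an edge between them. Divide this graph into layers by distance from $U_1$. A layer contains at most $k$ sets $U_i$, since otherwise the union of the earlier layers could serve as $D$ and $U$ would be an $r$-piece. Consequently a layer contains at most $k^2$ components $K$.

For each layer form a bag consisting of $N(U)$, the members of the layer, and the sets $N(U_i)$ for all $U_i$ in the layer. This is a linear decomposition of $G[U\cup N(U)]$ with adhesion at most $k^2+k$. By Remark~\ref{rem:basic}(iii), each bag is covered by boundedly many paths inside it. Lemma~\ref{lem:chain} with $Q$ empty now bounds $\pi(U)$, which completes the induction.

Taking $U=V'$, $r=r_0$ and $h=4$, we see that $\pi(V)$ is bounded in terms of $t$. By Lemma~\ref{lem:zigzag}(ii), each path of $G$ is covered by eight cycles.
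\end{proof}

\begin{corollary}\label{cor:linear}
Every 4-connected graph of order $n$ without a $K_{3,t}$-minor has a cycle of length at least $n/f(t)$. More generally, for any non-negative weights on its vertices, some cycle carries at least a fraction $1/f(t)$ of the total weight.
\end{corollary}

The planar triangulations of Moon and Moser \cite{MM} are 3-connected and their longest paths have length $O(n^{\log_32})$. So 4-connectivity is needed here. Joining a new vertex to all vertices of such a triangulation gives a 4-connected graph of circumference $O(n^{\log_32})$. This graph has no $K_{4,4}$-minor, as $K_{4,4}$ remains non-planar when a vertex is deleted. So for complete bipartite graphs we get a complete answer.

\begin{corollary}
Let $s\le t$. There is an $\alpha>0$ such that every 4-connected graph of order $n$ without a $K_{s,t}$-minor has a cycle of length at least $\alpha n$ if and only if $s\le3$.
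\end{corollary}

\section{The genus and scattering number of 4-connected graphs without a $K_{3,t}$-minor}\label{sec:scattering}

The {\em scattering number} of a graph $G$ is the maximum, over all cuts $X$, of the number of components of $G-X$ minus $|X|$. It is a lower bound for the number of disjoint paths needed to cover $G$. For 4-connected graphs on a fixed surface it is bounded by Euler's formula. In $\mathcal G_t$ neither the genus nor the scattering number need be bounded.

\begin{lemma}\label{lem:ring}
For all $s\ge4$ and $m\ge3$ there is a 4-connected graph of order $n=m(s+2)$ without a $K_{3,3s+23}$-minor that has Euler genus at least $\lfloor m/2\rfloor$, scattering number at least $(s-2)m$ and circumference at most $4n/(s+2)$.
\end{lemma}

\begin{proof}
Take disjoint sets $Y_i$ of size $2$ and $Z_i$ of size $s$, with indices modulo $m$, and join each vertex of $Z_i$ to each vertex of $Y_i\cup Y_{i+1}$. Deleting three vertices empties no $Z_i$ and at most one $Y_i$, so the graph is 4-connected. It contains $\lfloor m/2\rfloor$ disjoint copies of the non-planar graph $K_{4,s}$, which gives the bound on the genus. Deleting the $2m$ vertices of the sets $Y_i$ leaves $sm$ isolated vertices, which gives the other two bounds.

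Suppose that there is a $K_{3,3s+23}$-minor. Call the three branch sets on its small side {\em hubs}, and choose one vertex in each of the other branch sets. Since $|Y_i\cup Z_i|=s+2$, the cyclic sequence of the sets $Y_i\cup Z_i$ can be divided into four arcs, each containing at least five chosen vertices. Each arc is cut off by its own first set $Y_i$ and that of the next arc. At most four branch sets meet these two sets, so some branch set that is not a hub lies strictly inside the arc.

Each of the four sets $Y_i$ at which an arc begins misses a hub, so two of them miss the same hub. Their union then separates this hub from a branch set to which it should be adjacent, a contradiction.
\end{proof}

So for $t\ge35$ the cycles in Theorem~\ref{thm:main} cannot be replaced by a bounded number of disjoint paths. The lemma also shows that $f(t)\ge t/12-2$, even if only graphs of large order are considered. Our upper bound on $f(t)$ depends on Theorem~\ref{thm:DT} and on Ramsey's theorem and is far larger. We do not know whether $f$ can be chosen to be linear, or even polynomial, in $t$.

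\begin{thebibliography}{99}

\bibitem{BMM} T.~B\"ohme, J.~Maharry and B.~Mohar. $K_{a,k}$ minors in graphs of bounded tree-width. {\em J. Combin. Theory Ser. B} 86 (2002), 133--147.

\bibitem{BMT} T.~B\"ohme, B.~Mohar and C.~Thomassen. Long cycles in graphs on a fixed surface. {\em J. Combin. Theory Ser. B} 85 (2002), 338--347.

\bibitem{BL} J.A.~Bondy and S.C.~Locke. Relative lengths of paths and cycles in 3-connected graphs. {\em Discrete Math.} 33 (1981), 111--122.

\bibitem{BZ} G.~Brinkmann and C.T.~Zamfirescu. Polyhedra with few 3-cuts are hamiltonian. {\em Electron. J. Combin.} 26 (2019), P1.39.

\bibitem{CSYZ} G.~Chen, L.~Sheppardson, X.~Yu and W.~Zang. The circumference of a graph with no $K_{3,t}$-minor. {\em J. Combin. Theory Ser. B} 96 (2006), 822--845.

\bibitem{CY} G.~Chen and X.~Yu. Long cycles in 3-connected graphs. {\em J. Combin. Theory Ser. B} 86 (2002), 80--99.

\bibitem{CYZ} G.~Chen, X.~Yu and W.~Zang. The circumference of a graph with no $K_{3,t}$-minor, II. {\em J. Combin. Theory Ser. B} 102 (2012), 1211--1240.

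\bibitem{DEMW} V.~Dujmovi\'c, L.~Esperet, P.~Morin and D.R.~Wood. Proof of the clustered Hadwiger conjecture. {\em Proceedings of FOCS 2023}. Full version: arXiv:2306.06224.

\bibitem{DT} Z.~Dvo\v r\'ak and R.~Thomas. List-coloring apex-minor-free graphs. arXiv:1401.1399.

\bibitem{KNTW} K.~Kawarabayashi, S.~Norine, R.~Thomas and P.~Wollan. $K_6$ minors in 6-connected graphs of bounded tree-width. {\em J. Combin. Theory Ser. B} 136 (2019), 1--32.

\bibitem{MM} J.W.~Moon and L.~Moser. Simple paths on polyhedra. {\em Pacific J. Math.} 13 (1963), 629--631.

\bibitem{RS} N.~Robertson and P.D.~Seymour. Graph minors. IX. Disjoint crossed paths. {\em J. Combin. Theory Ser. B} 49 (1990), 40--77.

\bibitem{Tutte} W.T.~Tutte. A theorem on planar graphs. {\em Trans. Amer. Math. Soc.} 82 (1956), 99--116.

\end{thebibliography}

\end{document}
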